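\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\wijs}[1]{\tau_{W(#1)}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}

\swapnumbers
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{ex}[lemma]{Example}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{ques}[lemma]{Question}

\title[Non-normality of Wijsman hyperspaces]{A short proof of non-normality for Wijsman hyperspaces of locally separable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hern\'andez-Guti\'errez and Szeptycki proved that the Wijsman hyperspace of a locally separable metric space of regular uncountable weight is not normal. We give a short, elementary proof of their theorem that also works for singular weight. Hence a locally separable metric space has a normal Wijsman hyperspace if and only if it is separable. This answers a question of those authors and a question of Cao.
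\end{abstract}

\maketitle

\section{Introduction}

Let $\pair{X,\rho}$ be a metric space and let $CL(X)$ be the set of its non-empty closed subsets. Identifying each $C\in CL(X)$ with the function $\rho(\cdot,C)$ and using pointwise convergence, one obtains the \emph{Wijsman topology} $\wijs{\rho}$. Lechicki and Levi \cite{lechicki-levi} showed that this topology is metrizable exactly when $X$ is separable. Di Maio and Meccariello asked whether normality already forces separability.

\begin{ques}\cite{dimaio-meccariello}\label{normality}
Must $X$ be separable whenever $\pair{CL(X),\wijs{\rho}}$ is normal?
\end{ques}

Cao and Junnila \cite{cao-junnila} proved that hereditary normality does force it. For normality itself there are two complementary partial answers; others are surveyed in \cite{cao}.

\begin{thm}\cite{chaber-pol}\label{nlc}
If the points of $X$ without a compact neighborhood form a non-separable set, then $\pair{CL(X),\wijs{\rho}}$ contains a closed copy of the product $\omega^{\omega_1}$, and so is not normal.
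\end{thm}

\begin{thm}\cite{hg-sz}\label{regular}
If $X$ is locally separable and its weight is regular and uncountable, then $\pair{CL(X),\wijs{\rho}}$ is not normal.
\end{thm}

The only earlier proof of Theorem \ref{regular} that we know of is the original one. It partitions $X$ into separable clopen pieces, assigns a critical radius to each point, and builds two transfinite chains of closed sets. Neighborhoods of the chains are then shown to meet by means of the Pressing Down Lemma, the $\Delta$-system Lemma and an analysis of cases. Singular weight is left open in \cite{hg-sz}, even for discrete spaces, and Cao \cite[Question 2.5]{cao} asks about the uniformly discrete case.

The purpose of this note is to give a simpler proof, which yields more.

\begin{thm}\label{main}
Let $\pair{X,\rho}$ be a metric space in which some open ball is locally separable but not separable. Then $\pair{CL(X),\wijs{\rho}}$ is not normal. In particular, this conclusion holds for every locally separable metric space of uncountable weight.
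\end{thm}

We work inside a non-separable ball of least weight and replace the chains by two closed families given by explicit formulas. A single sequence of complements of separable open sets then shows that these families cannot be separated. Of the steps listed above, only one transfinite selection remains (Lemma \ref{thin}), and it does not need regularity.

Two ingredients have earlier sources. Lemma \ref{thin} is a form of the classical disjoint refinement argument going back to Bernstein (see \cite{balcar-simon}). A selection of this kind is also made in \cite{hg-sz}, from which we take the idea of thinning out a closed set without changing its distances to other points. The closing-off at the end of our proof follows the usual proof that $\omega_1\times(\omega_1+1)$ is not normal. Hol\'a and Novotn\'y \cite[Section 5]{hola-novotny} used such an argument in Wijsman hyperspaces, under a smallness assumption on all proper closed balls.

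\section{Preliminaries}

Fix a metric space $\pair{X,\rho}$. We use without comment that weight and density agree for metric spaces, that subspaces of separable metric spaces are separable, and that a separable set meets only countably many members of a pairwise disjoint family of open sets (see \cite{eng}). A space is \emph{locally separable} if each point has a separable neighborhood.

A \emph{ball} is a set $B(x,r)=\{y\in X:\rho(x,y)<r\}$ with $x\in X$ and $0\leq r<\infty$; thus $B(x,0)=\emptyset$. For $D\subset X$, a \emph{$D$-ball} is a ball with center in $D$ and rational radius.

\begin{lemma}\label{balls}
If $x\in\overline{D}$, then every ball $B(x,r)$ is a union of countably many $D$-balls.
\end{lemma}
\begin{proof}
Take points $d_n\in D$ converging to $x$. Given $y\in B(x,r)$, choose $n$ with $\rho(x,y)+2\rho(x,d_n)<r$, and then a rational $q$ with $\rho(d_n,y)<q<r-\rho(x,d_n)$. Then $y\in B(d_n,q)\subset B(x,r)$.
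\end{proof}

The topology $\wijs{\rho}$ is the coarsest one on $CL(X)$ that makes $C\mapsto\rho(x,C)$ continuous for every $x\in X$. If $O\subset X$ is open, then
$$
\{C\in CL(X):C\cap O=\emptyset\}\quad\textrm{and}\quad\{C\in CL(X):O\subset C\}
$$
are closed. Indeed, the first set is defined by the conditions $\rho(x,C)\geq r$ for $B(x,r)\subset O$, and the second by the conditions $\rho(x,C)=0$ for $x\in O$.

For an open set $U\neq X$ and a point $x\in X$, write
$$
U[x]=B(x,\rho(x,X\setminus U)).
$$
This is the largest ball about $x$ contained in $U$, and it is empty if $x\notin U$. Directly from the definition, for open $V$,
\begin{equation}\label{same}
U[x]\subset V\subset U\quad\textrm{implies}\quad\rho(x,X\setminus V)=\rho(x,X\setminus U).
\end{equation}

\section{Normality of hyperspaces}

We first find an open set that has many pieces but does not come close to containing any non-separable ball.

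\begin{lemma}\label{thin}
Let $Y\subset X$ be a locally separable ball of weight $\kappa>\omega$, and suppose that every non-separable ball contained in $Y$ has weight $\kappa$. Then there are pairwise disjoint non-empty open sets $W_\alpha\subset Y$, $\alpha<\kappa$, whose union $W$ has this property: if $G\subset Y$ is separable, then every ball contained in $W\cup G$ is separable.
\end{lemma}
\begin{proof}
Let $D$ be a dense subset of $Y$ of size $\kappa$. By Lemma \ref{balls}, every non-separable ball contained in $Y$, including $Y$ itself, contains a non-separable $D$-ball. List the non-separable $D$-balls contained in $Y$ as $\{B_\alpha:\alpha<\kappa\}$, allowing repetitions.

Well-order $\kappa\times\omega_1$ in type $\kappa$, and recursively choose pairwise disjoint non-empty separable open sets
$$
P_{\alpha,\xi}\subset B_\alpha\qquad(\alpha<\kappa,\ \xi<\omega_1).
$$
This is possible because, at each step, the closure of the union of the sets already chosen has weight less than $\kappa$. It therefore omits a point of $B_\alpha$, and that point has arbitrarily small separable open neighborhoods.

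Put $W_\alpha=P_{\alpha,0}$. If $G\subset Y$ and $W\cup G$ contains a non-separable ball, then it contains some $B_\alpha$. The sets $P_{\alpha,\xi}$ with $0<\xi<\omega_1$ miss $W$, so they all lie in $G$. Hence $G$ is not separable.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
The second assertion follows from the first, since $X$ is a countable union of balls. To prove the first, choose, among the balls that are locally separable but not separable, one of least weight. Call it $Y=B(p,t)$ and call its weight $\kappa$. By minimality, Lemma \ref{thin} applies and gives sets $W_\alpha$ and $W$.

Since $Y$ is locally separable of weight $\kappa$, we can write $Y=\bigcup\{O_\alpha:\alpha<\kappa\}$ with each $O_\alpha$ open and separable. Since $Y$ is not separable, there is $s<t$ such that $B(p,s)$ is not separable. Define
\begin{align*}
\A&=\{C\in CL(X):C\cap W=\emptyset\},\\
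\B&=\{C\in CL(X):\rho(p,C)\leq s\textrm{ and, for each }\alpha<\kappa,\ W_\alpha\subset C\textrm{ or }C\cap O_\alpha=\emptyset\}.
\end{align*}
Both families are closed. They are also disjoint: a set $C\in\A\cap\B$ would contain no $W_\alpha$, so it would miss every $O_\alpha$, giving $\rho(p,C)\geq t>s$.

Let $\U$ be any open set containing $\A$. We will show that $\overline{\U}$ meets $\B$, which proves the theorem. The main observation is the following.

\vskip6pt
\noindent$(\ast)$ Every separable open set $G\subset Y$ is contained in a separable open set $V\subset Y$ with $X\setminus V\in\U$.
\vskip6pt

To see this, let $U=W\cup G$. By Lemma \ref{thin}, every ball contained in $U$ is separable. In particular $Y\not\subset U$, so $X\setminus U$ is non-empty and belongs to $\A\subset\U$. As $\U$ is open, there is a finite $F\subset X$ such that $\U$ contains every $C\in CL(X)$ satisfying $\rho(x,C)=\rho(x,X\setminus U)$ for all $x\in F$. The open set
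$$
V=G\cup\bigcup\{U[x]:x\in F\}\subset U
$$
is separable, and $X\setminus V\in\U$ by \eqref{same}. This proves $(\ast)$.

Now we construct separable open sets $V_0\subset V_1\subset\dots\subset Y$ with $X\setminus V_n\in\U$, such that $V_{n+1}$ contains
\begin{itemize}
\item[(a)] every $O_\alpha$ for which $W_\alpha$ meets $V_n$, and
\item[(b)] every separable ball that is centered in $V_n$ and contained in $Y$.
\end{itemize}
Obtain $V_0$ from $(\ast)$ with $G=\emptyset$, and suppose that $V_n$ is given. There are only countably many sets in (a), because the $W_\alpha$ are pairwise disjoint and open. If $D$ is a countable dense subset of $V_n$, then by Lemma \ref{balls} the balls in (b) are unions of separable $D$-balls, of which there are only countably many. So the union of $V_n$ and all the sets in (a) and (b) is a separable open subset of $Y$, and applying $(\ast)$ to it gives $V_{n+1}$.

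Let $V=\bigcup\{V_n:n<\omega\}$. Being separable, $V$ does not contain $B(p,s)$. Thus $X\setminus V$ is non-empty and $\rho(p,X\setminus V)\leq s$. By (a), if $W_\alpha$ meets $V$ then $O_\alpha\subset V$. Therefore $X\setminus V\in\B$.

Finally, for each $x\in X$ the separable ball $V[x]\subset Y$ is either empty or centered in some $V_n$. By (b), it lies in $V_m$ for all large $m$, and then $\rho(x,X\setminus V_m)=\rho(x,X\setminus V)$ by \eqref{same}. So the sets $X\setminus V_m\in\U$ converge to $X\setminus V$, and $X\setminus V\in\overline{\U}\cap\B$.
\end{proof}

Together with the theorem of Lechicki and Levi, this settles Question \ref{normality} for locally separable spaces, and in particular for locally compact ones.

\begin{coro}
For a locally separable metric space $\pair{X,\rho}$, the hyperspace $\pair{CL(X),\wijs{\rho}}$ is normal if and only if it is metrizable, if and only if $X$ is separable.
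\end{coro}

The next special case answers \cite[Question 2.5]{cao}.

\begin{coro}\label{discrete}
The Wijsman hyperspace of an uncountable discrete metric space is never normal.
\end{coro}

Every non-separable metric space $X$ has an uncountable closed discrete subset $Z$, and $CL(Z)$ is closed in $CL(X)$. Nevertheless, Corollary \ref{discrete} does not answer Question \ref{normality} in general. The topology that $CL(Z)$ inherits from $CL(X)$ also involves distances from points outside $Z$, and it can be normal.

\begin{ex}
Let $Z=\omega_1$ and let $X$ consist of $Z$ and new points $x_\alpha$, $\alpha<\omega_1$. Put $\rho(x_\alpha,\beta)=\rho(\beta,x_\alpha)=2$ when $\alpha\leq\beta<\omega_1$, and let all other distances between distinct points be $1$. For $C\in CL(Z)$ we have $\rho(x_\alpha,C)=2$ if $\alpha\leq\min C$, and $\rho(x_\alpha,C)=1$ otherwise. So each set $\{C\in CL(Z):\min C=\gamma\}$ is open in the subspace $CL(Z)$ of $CL(X)$, and is a copy of the Cantor cube $2^{\omega_1\setminus(\gamma+1)}$. This subspace is thus a topological sum of compact Hausdorff spaces, hence normal.
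\end{ex}

To describe what remains, let $R$ be the set of points of $X$ that have no separable neighborhood. If $X$ is a counterexample to Question \ref{normality}, then $R$ is separable by Theorem \ref{nlc}. By Theorem \ref{main}, every ball that misses $R$ is separable, and so $R\neq\emptyset$. Question \ref{normality} is therefore reduced to the following case, which we leave open.

\begin{ques}
Suppose that $R$ is non-empty and separable, and that every ball disjoint from $R$ is separable. Can $\pair{CL(X),\wijs{\rho}}$ be normal?
\end{ques}

\begin{thebibliography}{9}

\bibitem{balcar-simon}
B. Balcar and P. Simon, \emph{Disjoint refinement}, in: Handbook of Boolean Algebras, Vol.~2, North-Holland, Amsterdam, 1989, 333--388.

\bibitem{cao}
J. Cao, \emph{Three open problems on the Wijsman topology}, arXiv:1609.03119.

\bibitem{cao-junnila}
J. Cao and H. J. K. Junnila, \emph{Hereditarily normal Wijsman hyperspaces are metrizable}, Topology Appl. 169 (2014); arXiv:1211.0043.

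\bibitem{chaber-pol}
J. Chaber and R. Pol, \emph{Note on the Wijsman hyperspaces of completely metrizable spaces}, Boll. Unione Mat. Ital. Sez. B (8) 5 (2002), 827--832.

\bibitem{dimaio-meccariello}
G. Di Maio and E. Meccariello, \emph{Wijsman topology}, in: Recent Progress in Function Spaces, Quad. Mat. 3 (1998), 55--91.

\bibitem{eng}
R. Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

\bibitem{hg-sz}
R. Hern\'andez-Guti\'errez and P. J. Szeptycki, \emph{Wijsman hyperspaces of non-separable metric spaces}, Fund. Math. 228 (2015), 63--79; arXiv:1312.1705.

\bibitem{hola-novotny}
L'. Hol\'a and B. Novotn\'y, \emph{On normality of the Wijsman topology}, Ann. Mat. Pura Appl. 192 (2013); arXiv:1106.4676.

\bibitem{lechicki-levi}
A. Lechicki and S. Levi, \emph{Wijsman convergence in the hyperspace of a metric space}, Boll. Un. Mat. Ital. B (7) 1 (1987), 439--451.

\end{thebibliography}

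\end{document}
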